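# On the Approximate Feedback Capacity Region of the $K$-user Broadcast Erasure Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $K$-user broadcast erasure channel with feedback, each transmitted packet reaches a random subset of the receivers, and the transmitter learns that subset afterwards. For independent erasures, the capacity region is characterized to within a factor of two for every $K$, all erasure probabilities and all rate vectors. The factor is at most $1/(1-\epsilon^2)$ when no erasure probability exceeds $\epsilon$. It tends to one as the number of comparable users grows, and it equals one on a cone that contains the proportionally fair rates. For arbitrarily correlated erasures, the region is characterized to within a factor $(1+o(1))\ln K$, and a logarithmic factor is shown to be unavoidable for packet-combining schemes. Corresponding approximations are obtained for the degrees of freedom of the Gaussian MIMO broadcast channel with delayed channel knowledge.

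## I. Introduction

A packet that is lost on a wireless downlink is often overheard by other users. Acknowledgements tell the transmitter who holds what, so that one coded retransmission can repair several losses. The basic model for this situation is the $K$-user broadcast erasure channel with feedback and one independent message per user.

The capacity region for $K=2$ was found by Georgiadis and Tassiulas [1]. Wang [2] and Gatzianas, Georgiadis and Tassiulas [3] extended the degradation argument of [4] to obtain $K!$ upper bounds, one for each ordering of the users. They showed that these bounds are tight for $K=3$, for symmetric channels, and for independent erasures when the rates are "one-sidedly fair". For the other cases, [2] gives an inner bound as a linear program with exponentially many variables and compares it numerically with the outer bound. Side information and layered erasures were studied in [5] and [6]. The symmetric channel was compared with the cut-set bound, up to a logarithmic factor, in [7].

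These results do not say how far the capacity region can be from the $K!$ bounds when the users are many and unequal. Time sharing among groups of three users loses a factor of at most $\lceil K/3\rceil$. We know of no published guarantee for the whole region that is sublinear in $K$, even for independent erasures. Can the region be characterized up to a gap that does not depend on $K$?

We show that for independent erasures it can, with a factor of two. For arbitrary correlation we reduce the linear factor to a logarithmic one.

Our approach resembles the method of Tandon, Mohajer and Poor [8] for the cyclic Z-interference channel. They pass overheard data along feedback links one step at a time, and then select, among $K!$ genie-aided bounds, the ordering that matches the scheme. Their channel is symmetric, and two orderings suffice. Here each *age* of a packet, meaning the number of times it has been sent, has its own matching ordering. The main step is to splice these orderings into a single one.

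Section II defines the channel and Section III states the results. The coding scheme is analyzed in Section IV, and the matching upper bounds are selected in Section V. Section VI treats the Gaussian channel and Section VII concludes. Two proofs are deferred to the appendix.

## II. $K$-user Broadcast Erasure Channel with Feedback

Let $[K]=\{1,\dots,K\}$ and let $q\ge K$ be a prime power. In slot $i$ the transmitter sends $X_i\in\mathbb F_q$. The users in a random set $S_i\subseteq[K]$ receive $X_i$, and the others observe an erasure. The sets $S_i$ are i.i.d. copies of a set $S$ and are independent of the messages. We write
$$
f(A)=\Pr(S\cap A\neq\emptyset),\qquad p_k=f(\{k\})>0 .
$$
The erasures are *independent* if the events $\{k\in S\}$ are independent. In that case we assume $p_k<1$.

The messages $W_1,\dots,W_K$ are independent and uniform, and $X_i$ is a function of the messages and of $S_1,\dots,S_{i-1}$. User $k$ decodes $W_k$ from its outputs and the state sequence. This is the public feedback model of [3]. If the feedback is private, the states can be broadcast at the end. They take $K$ bits per slot, a cost that vanishes as $q\to\infty$.

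Rates are measured in $q$-ary symbols per slot. The capacity region $\mathcal C$ is the closure of the set of rate vectors achievable with vanishing error probability. We describe it through the completion time
$$
T(R)=\inf\{T>0: R/T\in\mathcal C\},\qquad R\in\mathbb R_+^K .
$$
By time sharing, $T$ is subadditive. For an ordering $\pi=(\pi_1,\dots,\pi_K)$ define
$$
T_\pi(R)=\sum_{j=1}^K\frac{R_{\pi_j}}{f(\{\pi_1,\dots,\pi_j\})},\qquad T^*(R)=\max_\pi T_\pi(R). \tag{1}
$$
The permutation bound of [2], [3], whose proof is recalled in the appendix, is
$$
\mathcal C\subseteq\mathcal O\triangleq\{R\ge0:T^*(R)\le1\}. \tag{2}
$$
Thus $T\ge T^*$, and an inequality $T\le cT^*$ means that $\mathcal O/c\subseteq\mathcal C\subseteq\mathcal O$.

## III. Main Results

**Theorem 1.** *Let the erasures be independent, and let $\epsilon=\max_k(1-p_k)$. For every $K$ and every $R$,*
$$
T^*(R)\le T(R)\le\min\Big\{2,\ \frac1{1-\epsilon^2}\Big\}\,T^*(R).
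$$

For example, if no link loses more than $10\%$ of its packets, then $0.99\,\mathcal O\subseteq\mathcal C$ for any number of users. The next theorem identifies cases in which a single explicit ordering is exactly or nearly tight.

**Theorem 2.** *Let the erasures be independent, with $p_1\le\dots\le p_K$.*

*(a) If $R_k(1-p_k)/p_k$ is nonincreasing in $k$, then*
$$
T(R)=\sum_{k=1}^K\frac{R_k}{1-\prod_{j\le k}(1-p_j)} .
$$

*(b) For any $R$, let $\pi$ list the users by decreasing $\rho_k=R_k/p_k$. Then*
$$
T_\pi(R)\le T(R)\le T_\pi(R)+\Big(1+\ln\frac{p_K}{p_1}\Big)\max_k\rho_k .
$$

**Remark 1.** One-sided fairness [2] requires $R_k(1-p_k)$ to be nonincreasing, which is more restrictive than the condition in (a). It is noted in [2] that proportionally fair rates $R_k\propto p_k$ are one-sidedly fair when all $p_k>1/2$. Part (a) covers these rates for all values of the $p_k$.

**Corollary 1.** *Let the erasures be independent. If $p_K/p_1$ and $\max_k\rho_k/\min_k\rho_k$ are at most a constant $c$, then*
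$$
\frac{T(R)}{T^*(R)}=1+O_c\Big(\frac1{\ln K+\sum_kp_k}\Big).
$$

We now allow arbitrary correlation. Let $\gamma_K$ be the solution greater than one of $\gamma-\ln\gamma=2+\ln K$, so that $\gamma_K=\ln K+\ln\ln K+2+o(1)$.

**Theorem 3.** *For every distribution of $S$ and every $R$,*
$$
T^*(R)\le T(R)\le\gamma_K\,T^*(R).
$$
*Moreover, the sum capacity $C_{\rm sum}$ is at least $f([K])/\gamma_K$.*

A transmitter that knew $S_i$ before sending $X_i$ would have sum capacity $f([K])$. Theorem 3 determines the worst-case cost of learning the state one slot late.

**Corollary 2.** *The supremum of $f([K])/C_{\rm sum}$ over all $K$-user broadcast erasure channels is $(1+o(1))\ln K$.*

To examine whether the logarithm in Theorem 3 is needed, call a scheme *packet-combining* if it tracks each message symbol as a packet and obeys the following rules.

- In each slot it uses the past states to select packets belonging to distinct users.
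- If two packets are selected together, the owner of each has received an earlier slot in which the other was selected.
- A packet is finished when its owner receives a slot in which it is selected. The scheme runs until all packets are finished.

The packet evolution schemes behind the inner bound of [2] obey these rules, as do the schemes that prove Theorems 1–3.

**Theorem 4.** *Let $K=r^3$ with $r$ prime. There is a $K$-user channel on which every packet-combining scheme needs at least $\frac{\ln K}{18}\,n\,T^*(1,\dots,1)$ slots on average to deliver $n$ packets to each user.*

**Remark 2.** By Theorems 3 and 4, the worst-case gap between packet combining and the permutation bound is $\Theta(\log K)$. Theorem 4 is not a converse for arbitrary codes.

Finally, consider the Gaussian broadcast channel with $M$ transmit antennas and $N_k$ antennas at user $k$. The channel coefficients are i.i.d. $\mathcal{CN}(0,1)$ across antennas and time. All of them are known to the receivers, and to the transmitter after one slot. Let $\mathcal D$ be the degrees-of-freedom region, and let $\mathcal O_{\rm G}$ be the region in (2) with
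$$
f(A)=\min\Big\{M,\sum_{k\in A}N_k\Big\}.
$$
Extending the work of Maddah-Ali and Tse [9], Vaze and Varanasi [10] proved that $\mathcal D\subseteq\mathcal O_{\rm G}$, with equality for two users and for certain three-user channels.

**Theorem 5.** *For all antenna numbers, $\mathcal O_{\rm G}/\gamma_K\subseteq\mathcal D$. If $M\ge\sum_kN_k$, then $\mathcal O_{\rm G}/2\subseteq\mathcal D$.*

## IV. Feedback Coding Schemes

### A. The basic scheme

We use a version of the queueing scheme of [2], [3]. We include its proof because we need its duration expressed in terms of packet ages. For $B\subsetneq[K]$ let
$$
\tau(B)=\sum_{t=0}^\infty\Pr(S_1\cup\dots\cup S_t=B),
$$
which is finite because every $p_k$ is positive.

**Lemma 1.** *For every channel,*
$$
T(R)\le\sum_{\emptyset\ne J\subseteq[K]}\ \max_{k\in J}\ R_k\,\tau(J\setminus\{k\}). \tag{3}
$$

*Proof.* Regard every transmitted symbol as a linear form in the message symbols. Let $L_k$ be the span of the forms received so far by user $k$. Let $V_k$ be the span of $L_k$ and the symbols of $W_k$.

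The transmitter keeps a queue $Q_{k,J}$ of packets for every pair $k\in J\subseteq[K]$. Each packet carries a linear form, and two properties are maintained:

1. Every form in $Q_{k,J}$ lies in $V_j$ for all $j\in J$.
2. The forms in the queues of user $k$, together with $L_k$, span $V_k$.

Initially the $\lfloor nR_k\rfloor$ symbols of $W_k$ are placed in $Q_{k,\{k\}}$.

There is one phase for each $J$, in order of increasing $|J|$. Phase $J$ lasts until all the queues $Q_{k,J}$ are empty. In each of its slots, call $k\in J$ active if $Q_{k,J}$ is nonempty, and select the first packet of that queue, with form $v_k$.

The transmitter sends a form $x$ in the span of the selected forms. By property 1, $x\in V_j$ for all $j\in J$. We choose $x$ so that, for every active $k$, replacing $v_k$ by $x$ preserves property 2. For one $k$, the set of bad choices is either empty or a proper subspace, since $x=v_k$ is a good choice. A vector space over $\mathbb F_q$ is not a union of $K\le q$ proper subspaces, so a common good choice exists.

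Let $S$ be the set of users that receive $x$. For each active $k\in S$, delete the selected packet. For each active $k\notin S$, replace its form by $x$ and put the packet in $Q_{k,J\cup S}$. Both properties are preserved. After the last phase all queues are empty, so $V_k=L_k$ and user $k$ can decode.

It remains to count slots. Fix $k$. Each slot serves at most one packet of user $k$, chosen from the past, so different packets of this user see independent i.i.d. sequences of reception sets. A packet is selected in phase $J$ at age $t$ exactly when the union of its first $t$ reception sets is $J\setminus\{k\}$. By the law of large numbers, user $k$ is active for $nR_k\tau(J\setminus\{k\})+o(n)$ slots of phase $J$, with probability tending to one. The length of the phase is the maximum of these numbers over $k\in J$. ∎

### B. One ordering for each age

Given weights $\lambda_k>0$ and an ordering $\pi$, let $x_k(\pi)$ be the total weight of user $k$ and of the users that precede it. For real $t\ge0$ define
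$$
F(t)=\max_\pi\sum_kR_k\,e^{-t\,x_k(\pi)} .
$$
Let $B_t$ be a random set that contains each $k$ independently with probability $1-e^{-t\lambda_k}$.

**Lemma 2.** *For every $t\ge0$,*
$$
\sum_{J\neq\emptyset}\max_{k\in J}R_k\Pr(B_t=J\setminus\{k\})=F(t). \tag{4}
$$
*For $t>0$, the maximum defining $F(t)$ is attained by listing the users by decreasing*
$$
z_k(t)=\frac{R_k}{e^{t\lambda_k}-1}.
$$

The sorting rule is the classical one for scheduling with discounted rewards [11].

*Proof.* For $t=0$ both sides equal $\sum_kR_k$. For $t>0$ and $k\in J$,
$$
R_k\Pr(B_t=J\setminus\{k\})=z_k(t)\Pr(B_t=J).
$$
The left side of (4) is therefore $\mathbb E\max_{k\in B_t}z_k(t)$, where an empty maximum is zero.

In an ordering $\pi$, user $k$ is the first member of $B_t$ with probability $e^{-tx_k(\pi)}(e^{t\lambda_k}-1)$. Hence $\sum_kR_ke^{-tx_k(\pi)}$ is the expected value of $z_k(t)$ at the first member $k$ of $B_t$. This is at most the expected maximum, with equality for the sorted ordering. ∎

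We apply the lemma to two kinds of channel.

*Independent erasures.* Put $\lambda_k=-\ln(1-p_k)$. For integer $t$, the set $S_1\cup\dots\cup S_t$ has the law of $B_t$. Moving the sum over $t$ outside the maximum in (3) gives
$$
T(R)\le\sum_{t=0}^\infty F(t). \tag{5}
$$
In the same notation,
$$
T_\pi(R)=\sum_k\frac{R_k}{1-e^{-x_k(\pi)}}=\sum_{t=0}^\infty\sum_kR_ke^{-tx_k(\pi)}. \tag{6}
$$
The two bounds differ only in that (5) may use a different ordering for each age $t$.

*Disjoint receptions.* Suppose that $|S|\le1$ always, and put $\lambda_k=p_k$. By Poisson thinning, the union of a Poisson($t$) number of copies of $S$ has the law of $B_t$. Since $\int_0^\infty e^{-t}t^s/s!\,dt=1$ for every $s$, we have $\tau(B)=\int_0^\infty\Pr(B_t=B)\,dt$. Thus
$$
T(R)\le\int_0^\infty F(t)\,dt. \tag{7}
$$

### C. Arbitrarily correlated erasures

**Lemma 3.** *On every channel, any nonempty set $A$ of users can achieve a sum rate of $f(A)/\gamma_K$.*

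*Proof.* Credit each slot to the smallest member of $S\cap A$, if there is one, and let every user ignore the slots not credited to it. Let $\lambda_k$ be the probability that a slot is credited to $k$, so that $\sum_{k\in A}\lambda_k=f(A)$.

Discard the users with $\lambda_k<f(A)/(K\gamma_K)$. The remaining users form a channel with disjoint receptions, of total weight at least $(1-1/\gamma_K)f(A)$. Give them the demands $R_k=\lambda_k$.

The function $\lambda/(e^{t\lambda}-1)$ decreases in $\lambda$. By Lemma 2, the ordering $\pi$ by increasing weight is therefore optimal for every $t$. By (7),
$$
T(R)\le\sum_k\frac{\lambda_k}{x_k(\pi)}\le1+\ln\frac{f(A)}{\min_k\lambda_k}\le1+\ln(K\gamma_K)=\gamma_K-1 .
$$
In the second step, the first term of the sum is one and the others are bounded by an integral of $1/x$. The sum rate is at least $(1-1/\gamma_K)f(A)/(\gamma_K-1)=f(A)/\gamma_K$. ∎

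## V. Upper Bounds on the Feedback Capacity Region

In each case we now select one of the $K!$ bounds in (2) and compare it with the scheme.

### A. Splicing the orderings

**Lemma 4.** *For all $R_k\ge0$ and $\lambda_k>0$, there is an ordering $\pi$ such that*
$$
\int_0^\infty F(t)\,dt\le2\sum_k\frac{R_k}{x_k(\pi)} .
$$

Maximizing the right side is known as the airplane refueling problem [12]. We concatenate partial orderings on a randomly shifted geometric grid, a device used for the minimum latency problem in [13].

*Proof.*

*Step 1: truncation.* For $t>0$ let $\sigma^t$ be the sorted ordering of Lemma 2, with ties broken by index. Put
$$
y_k(t)=t\,x_k(\sigma^t),\qquad G(t)=\sum_{k:\,y_k(t)\le5}R_ke^{-y_k(t)} .
$$
For $y>5$ we have $e^{-y}\le e^{-4}e^{-y/5}$. Hence $F(t)\le G(t)+e^{-4}F(t/5)$. The integral of $F$ is finite and $5e^{-4}<0.1$, so
$$
\int_0^\infty G(t)\,dt\ge0.9\int_0^\infty F(t)\,dt. \tag{8}
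$$

*Step 2: a random ordering.* Let $U$ be uniform on $[0,1)$, and put $t_i=11^{U-i}$ for $i\in\mathbb Z$. Block $i$ is the initial segment of $\sigma^{t_i}$ formed by the users with $y_k(t_i)\le5$. Its weight is at most $5/t_i$. It is empty for all sufficiently negative $i$, and it contains every user for all sufficiently large $i$.

Concatenate the blocks in order of increasing $i$ and keep only the first occurrence of each user. Call the result $\pi$. The blocks before block $i$ have total weight at most
$$
\sum_{l\ge1}\frac5{11^l\,t_i}=\frac1{2t_i}.
$$
Therefore every user $k$ in block $i$, whether or not it occurred earlier, satisfies
$$
x_k(\pi)\le\frac{y_k(t_i)+1/2}{t_i}. \tag{9}
$$

*Step 3: an elementary inequality.* For $0\le y\le5$,
$$
\frac1{\max\{7/11,\ y+1/2\}}-\frac17\ \ge\ \frac43e^{-y}. \tag{10}
$$
If the maximum equals $7/11$, the left side is $10/7>4/3$. Otherwise (10) says that
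$$
h(y)\triangleq\Big(y+\frac12\Big)\Big(\frac43e^{-y}+\frac17\Big)\le1 .
$$
We have $h''(y)=\frac43(y-\frac32)e^{-y}$. On $[0,\frac32]$ the function is concave, with $h(\frac34)<0.97$ and $|h'(\frac34)|<0.02$, so its tangent at $\frac34$ gives $h<0.99$. On $[\frac32,5]$ it is convex, and $h(5)<0.84$. This proves (10).

*Step 4: averaging.* The intervals $I_i=[\,7/(11t_i),\ 7/t_i)$ partition $(0,\infty)$. Hence
$$
\frac1{x_k(\pi)}=\sum_i\int_{I_i\cap[x_k(\pi),\infty)}\frac{du}{u^2}.
$$
If $k$ belongs to block $i$, then (9) and (10) show that the $i$th term is at least $\frac43t_ie^{-y_k(t_i)}$. Multiplying by $R_k$ and summing gives
$$
\sum_k\frac{R_k}{x_k(\pi)}\ge\frac43\sum_it_iG(t_i).
$$
The expectation of $\sum_it_iG(t_i)$ is
$$
\int_{-\infty}^{\infty}11^vG(11^v)\,dv=\frac1{\ln11}\int_0^\infty G(t)\,dt .
$$
By (8), some value of $U$ therefore gives
$$
\sum_k\frac{R_k}{x_k(\pi)}\ge\frac{1.2}{\ln11}\int_0^\infty F(t)\,dt .
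$$
Since $\ln11<2.4$, the lemma follows. ∎

### B. Independent erasures: proof of Theorem 1

Take $\pi$ from Lemma 4. Since $F$ is nonincreasing, (5) gives
$$
T(R)\le F(0)+\int_0^\infty F(t)\,dt\le\sum_kR_k\Big(1+\frac2{x_k(\pi)}\Big).
$$
For $x>0$,
$$
1+\frac2x\le1+\coth\frac x2=\frac2{1-e^{-x}} .
$$
By (6), it follows that $T(R)\le2T_\pi(R)$.

For the other bound, the ordering $\sigma^1$ in (6) gives $T^*(R)\ge F(0)+F(1)$. Since $e^{-x_k(\pi)}\le\epsilon$ for all $k$ and $\pi$, we have $F(t+2)\le\epsilon^2F(t)$. Grouping the terms of (5) in pairs yields
$$
T(R)\le\frac{F(0)+F(1)}{1-\epsilon^2}\le\frac{T^*(R)}{1-\epsilon^2}. \qquad∎
$$

### C. Exact and asymptotically exact cases: proof of Theorem 2

For integer $t\ge1$,
$$
z_k(t)=\frac{R_k(1-p_k)/p_k}{1+e^{\lambda_k}+\dots+e^{(t-1)\lambda_k}} .
$$
Under the hypothesis of (a), the numerator is nonincreasing in $k$ and the denominator is nondecreasing. The identity ordering is then optimal at every age, so (5) coincides with (6). This proves (a).

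For (b), let $p^A$ be the demand vector equal to $p_k$ on a nonempty set $A$ and zero elsewhere. Take any ordering $\sigma$ that lists $A$ first. Write $a_j=p_{\sigma_j}$ and $f_j=f(\{\sigma_1,\dots,\sigma_j\})$, with $f_0=0$. Since $f_j=(1-a_j)f_{j-1}+a_j$,
$$
T_\sigma(p^A)-\sum_{k\in A}p_k
=\sum_{j=1}^{|A|}\frac{(1-a_j)(f_j-f_{j-1})}{f_j}
=\sum_{j=1}^{|A|}\frac{f_j-f_{j-1}}{f_{j-1}+a_j/(1-a_j)} .
$$
The middle expression is at most $1+\ln(f(A)/p_1)$. The last expression is at least
$$
\int_0^{f(A)}\frac{du}{u+p_K/(1-p_K)}=\ln\Big(1-f(A)+\frac{f(A)}{p_K}\Big)\ge\ln\frac{f(A)}{p_K}.
$$
Thus the values $T_\sigma(p^A)$ for any two such orderings differ by at most $\Delta=1+\ln(p_K/p_1)$. By (a), applied to the users in $A$, one of these values equals $T(p^A)$.

Now let $A_y=\{k:\rho_k>y\}$ for $0\le y<\max_k\rho_k$. Each $A_y$ is an initial segment of $\pi$, so
$$
T(p^{A_y})\le T_\pi(p^{A_y})+\Delta .
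$$
Moreover $R=\int p^{A_y}\,dy$, which is a finite nonnegative combination. Subadditivity of $T$ and linearity of $T_\pi$ give (b). ∎

Corollary 1 follows because $f_j\le\min\{1,jp_K\}$, and hence
$$
T_\pi(R)\ge\Big(\min_k\rho_k\Big)\max\Big\{\sum_kp_k,\ \frac{\ln K}{c}\Big\}.
$$

### D. Correlated erasures: proof of Theorem 3

Fix $\mu\in\mathbb R_+^K$. Let $\pi$ list the users by decreasing $\mu_k$, and put $A_j=\{\pi_1,\dots,\pi_j\}$. Every $R\in\mathcal O$ satisfies $T_\pi(R)\le1$, and therefore
$$
\sum_k\mu_kR_k\le\max_j\ \mu_{\pi_j}f(A_j). \tag{11}
$$
Apply Lemma 3 to a maximizing set $A_j$. Each of its users has $\mu_k\ge\mu_{\pi_j}$, so $\mathcal C$ contains a point whose weighted sum is at least $1/\gamma_K$ times the right side of (11).

The region $\mathcal C$ is closed, convex, and closed under decreasing coordinates. It is therefore determined by its nonnegative weighted sums, and $\mathcal O/\gamma_K\subseteq\mathcal C$. The statement on sum capacity is Lemma 3 with $A=[K]$. ∎

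For Corollary 2 it remains to give a matching channel. Let $S$ be a uniformly random singleton, so that $f(A)=|A|/K$. Averaging $T_\pi(R)\le1$ over all orderings gives $C_{\rm sum}\le(1+\frac12+\dots+\frac1K)^{-1}$, whereas $f([K])=1$.

## VI. Gaussian $K$-user MIMO Broadcast Channel with Delayed Feedback

We prove Theorem 5 by running the scheme for disjoint receptions on the Gaussian channel. As in [9], the transmitter uses its delayed channel knowledge to reconstruct the noiseless output of every antenna.

### A. Coding scheme

Choose integers $0\le\lambda_k\le N_k$ with $N\triangleq\sum_k\lambda_k\le M$, and drop the users with $\lambda_k=0$. Use $N$ transmit antennas and $\lambda_k$ antennas of user $k$. The resulting $N\times N$ channel matrix is almost surely invertible.

Run the scheme of Lemma 1 over $\mathbb C$, with $L_k$ spanned by the noiseless outputs. In phase $J$, call $k$ active if $Q_{k,J}$ holds at least $N$ packets. Select $N$ packets of each active user and send $N$ linear combinations of all the selected forms.

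We require that substituting these combinations for the $N$ selected forms of any one active user preserve property 2. For each user, this holds on a nonempty Zariski-open set of coefficients. It can therefore be arranged for all active users at once.

The $N$ noiseless antenna outputs span the same space as the $N$ inputs. Each active user $k$ replaces its selected forms by these outputs. It deletes the $\lambda_k$ outputs that it received. For each $j\ne k$, it puts the $\lambda_j$ outputs of user $j$ in $Q_{k,J\cup\{j\}}$. Both properties are preserved. Fewer than $N$ packets remain in each queue at the end, and these are sent to their owners one at a time.

For $B\not\ni k$, let $s_k(B)$ be the number of slots in which $k$ is active in phase $B\cup\{k\}$. Counting arrivals and departures gives
$$
\Big(N-\sum_{j\in B}\lambda_j\Big)s_k(B)=nR_k\mathbf 1\{B=\emptyset\}+\sum_{j\in B}\lambda_j\,s_k(B\setminus\{j\})+O(1).
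$$
Differentiating $\Pr(B_t=B)$ and integrating over $t\geq 0$ shows that $nR_k\int_0^\infty\Pr(B_t=B)\,dt$ satisfies the same recursion without the error term. By induction on $|B|$, it differs from $s_k(B)$ by $O(1)$. By Lemma 2, the scheme therefore ends within
$$
n\int_0^\infty F(t)\,dt+O(1)
$$
slots.

To account for noise, normalize the transmitted combinations and use Gaussian message symbols of power proportional to the power limit $P$. The linear decoder of user $k$ returns its $\lfloor nR_k\rfloor$ symbols plus Gaussian noise. Given the channel matrices, the noise covariance is almost surely finite and does not depend on $P$. Coding across independent runs and applying Fatou's lemma yields $\lfloor nR_k\rfloor$ degrees of freedom per run. Thus (7) holds with $\mathcal D$ in place of $\mathcal C$.

### B. Comparison with the upper bound

If $M\ge\sum_kN_k$, take $\lambda_k=N_k$. Then $T_\pi(R)=\sum_kR_k/x_k(\pi)$, and Lemma 4 gives $\mathcal O_{\rm G}/2\subseteq\mathcal D$.

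For general $M$ and any set $A$, choose integers $\lambda_k\le N_k$, supported on $A$, with sum $f(A)$. The proof of Lemma 3 gives $f(A)/\gamma_K$ sum degrees of freedom to the users in $A$. The argument of Section V-D then gives $\mathcal O_{\rm G}/\gamma_K\subseteq\mathcal D$. ∎

## VII. Conclusions

With independent erasures, the $K!$ permutation bounds describe the feedback capacity region to within a factor of two, however many users there are. They are exact for proportionally fair rates and asymptotically exact for many comparable users. With arbitrary correlation the factor is at most $(1+o(1))\ln K$, and this order is the best possible for packet-combining schemes.

We have not determined the exact region in general, and we do not claim that the constant two is optimal. We also do not know whether codes outside the packet-combining class can stay within a constant factor of the permutation bound under arbitrary correlation.

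## VIII. Appendix

### A. Proof of (2)

Relabel the users so that $\pi$ is the identity, and let $A_j=\{1,\dots,j\}$. Write $Y_A$ and $W_A$ for the outputs and messages of the users in $A$. For a code of length $n$, with entropies to base $q$, put
$$
g_j=\sum_{i=1}^nH\big(X_i\mid Y_{A_j}^{i-1},W_{A_j},S^{i-1}\big),
$$
so that $g_0\le n$ and $g_K\ge0$.

The users in $A_j$ jointly receive $X_i$ with probability $f(A_j)$, independently of the messages and the past. By Fano's inequality,
$$
\begin{aligned}
nR_j-o(n)&\le I\big(W_j;Y_{A_j}^n\mid W_{A_{j-1}},S^n\big)\\
&=f(A_j)\Big[\sum_{i=1}^nH\big(X_i\mid Y_{A_j}^{i-1},W_{A_{j-1}},S^{i-1}\big)-g_j\Big]\\
&\le f(A_j)\,(g_{j-1}-g_j).
\end{aligned}
$$
Dividing by $nf(A_j)$ and summing over $j$ gives $T_\pi(R)\le1$. ∎

### B. Proof of Theorem 4

*The channel.* Join a point $(x,y)\in\mathbb F_r^2$ to a line $(a,b)\in\mathbb F_r^2$ when $y=ax+b$. This bipartite graph is $r$-regular, has $2r^2$ vertices and $K=r^3$ edges, and contains no 4-cycle. The users are its edges. In each slot a vertex is drawn uniformly, and the edges incident to it receive the transmission.

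*The permutation bound.* Suppose that $j$ edges cover $u$ vertices, with degrees $d_v$. Two vertices have at most one common neighbor, so $\sum_vd_v(d_v-1)\le u^2$. Hence
$$
(2j)^2\le u\sum_vd_v^2\le2u^3,
$$
and in particular $u\ge j^{2/3}$. Every set $A$ of $j$ users therefore has $f(A)\ge j^{2/3}/(2r^2)$, and
$$
T^*(1,\dots,1)\le2r^2\sum_{j=1}^Kj^{-2/3}\le6r^2K^{1/3}=6K. \tag{12}
$$

*Packet-combining schemes.* For an edge $e$, let $\Gamma(e)$ be the set of vertices adjacent to an endpoint of $e$. It has $2r$ elements and contains both endpoints of every edge that meets $e$. The vertex drawn in a slot lies in $\Gamma(e)$ with probability $1/r$.

Call a selection of a packet of user $e$ *clean of age $t$* if the packet has been selected exactly $t$ times before and none of those slots drew a vertex of $\Gamma(e)$. A packet whose selections have all avoided $\Gamma(e)$ is unfinished and must be selected again. Each packet therefore has a clean selection of age $t$ with probability $(1-1/r)^t$.

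Suppose that a slot contains $c$ clean selections. If two of their owners shared a vertex, neither could have received an earlier slot in which the other's packet was selected. The $c$ owners are thus pairwise disjoint edges, and any one slot reaches at most one of them. Each of the $c$ packets has been heard by the other $c-1$ owners, so each has age at least $c-1$.

Charge $1/(t+1)$ to every clean selection of age $t$. The total charge in any slot is then at most one. The expected number of slots is consequently at least
$$
nK\sum_{t\ge0}\frac{(1-1/r)^t}{t+1}\ge nK\ln r=\frac{nK\ln K}{3}.
$$
Together with (12), this proves the theorem. ∎
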